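# Stable Averages of Unlabeled Networks: Optimal Rates and Asymptotic Normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference for a population of unlabeled networks requires a notion of average. The usual choice, the Fréchet mean, can fail to be unique and cannot be estimated uniformly well. We determine how well any average can behave on the space of unlabeled weighted networks with $d$ vertices. We (i) construct an explicit average that is always unique, is Lipschitz in the Wasserstein distance, and equals the Fréchet mean for distributions concentrated near an asymmetric network, (ii) prove that it obeys a Gaussian central limit theorem, with an estimable covariance, under every distribution of finite variance, and (iii) show that the minimax relative error from $n$ observations, over all definitions of the average and all estimators, is of exact order $\min\{1,d^2/\sqrt n\}$. The upper bound rests on a sharp inequality for approximate automorphisms of a network, and the lower bound on a topological obstruction. A variant with $d^3$ in place of $d^2$ is computable in quasi-polynomial time.

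*MSC:* Primary 62E20, 62G20; secondary 62C20, 20B25.
*Keywords:* approximate symmetry, Fréchet mean, graphs, minimax rate.

## 1. Introduction

Surveys of personal networks, de-identified social data and collections of molecules all produce samples in which each observation is a network, with no correspondence between the vertices of different observations. One would like to average such a sample, attach a standard error to the result, and compare averages between groups.

Kolaczyk, Lin, Rosenberg, Walters and Xu [11] studied this problem on the quotient space $\mathcal U_d$ of weighted networks on $d$ vertices modulo relabeling; see also Jain [10]. They proved that the Fréchet mean is unique and asymptotically normal when the distribution is supported in a small cone around a network without symmetries. They left open limit theory beyond this cone, the computation of the covariance, and the treatment of binary networks and of networks of unbounded size.

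Later work has described the geometry of this space further [4], and has given generic uniqueness and optimality certificates for sample Fréchet means [13]. Central limit theorems for Fréchet means, however, require uniqueness and nondegeneracy assumptions [3], without which the rate can be slower [7]. Near a distribution with several Fréchet means, no estimator is uniformly accurate [9]. On many noncontractible spaces no other definition helps, since continuous means do not exist at all [6]; see also [8]. But $\mathcal U_d$ is contractible. This leaves a basic question: is there an average of unlabeled networks that supports inference for every distribution, and how many observations does it need?

We answer this question by constructing the *symmetrized mean*. Each network is first averaged over its own approximate symmetries, at a scale given by its mean distance to the other networks. The results are then aligned and averaged. The symmetrized mean is unique and satisfies a Gaussian central limit theorem whenever the Fréchet variance $\sigma^2$ is finite. Atoms, binary networks and symmetric networks are all allowed. Its root mean squared error is at most
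$$C\,d^2\sigma/\sqrt n$$
for all $n$, with $C$ an absolute constant. We also prove that no definition of an average improves on the factor $d^2$. In the worst case, on the order of $d^4$ networks are therefore necessary and sufficient to make the error a small fraction of $\sigma$. For labeled networks the corresponding number does not depend on $d$.

The symmetrized mean is in general a different parameter from the Fréchet mean. For a diffuse population it discards structure that cannot be aligned consistently. Some such change is unavoidable: we show that every uniformly estimable average must sometimes lie at a distance of order $d^2\sigma$ from the Fréchet mean. We also give a sequence of averages, each with a central limit theorem under every distribution, that converges to the Fréchet mean whenever the latter is unique.

Our methods belong to Lipschitz geometry. Lipschitz barycenters are classical in nonpositive curvature [14]. The idea of collapsing nearly coincident points to remove an ambiguous matching comes from Almgren's multiple-valued functions; see [5]. The closest work is that of Kovalev [12], who constructs Lipschitz retractions onto quotients by permutation groups in the supremum metric. His method can be applied to $\mathcal U_d$, where it gives a Lipschitz average with a constant of order $d^3$ for the distance used in [11]. That work does not consider sampling. To reach the optimal order $d^2$, we use a Euclidean construction valid for every finite group, together with a new inequality specific to the action of vertex permutations on edges.

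Section 2 introduces the quotient space and its approximate symmetries. Section 3 states the minimax theorem, constructs the average and develops its asymptotic theory. The two geometric results behind the factor $d^2$ are proved in Section 4. Section 5 discusses open problems, and the Appendix treats computation.

## 2. The space of unlabeled networks and its approximate symmetries

### 2.1. The quotient space

A labeled network on $d\ge2$ vertices is a vector of edge weights in the nonnegative orthant $\mathcal O_D\subset\mathbb R^D$, where $D=\binom d2$. The symmetric group $\Sigma_d$ acts by relabeling the vertices, and $\mathcal U_d=\mathcal O_D/\Sigma_d$.

Most of our arguments apply to any finite group $G$ acting orthogonally on a finite-dimensional Euclidean space $V$. We write $[x]$ for the orbit of $x$, and give $V/G$ the Procrustean distance
$$d_P([x],[y])=\min_{g\in G}\|x-gy\|.$$
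Brackets are omitted in the arguments of invariant functions. As in [11], a vector is *distinct* if its stabilizer is trivial.

Let $\mathcal P_1$ and $\mathcal P_2$ be the distributions on the quotient with finite first and second moment, and let $W_1$ be the Wasserstein distance. For $X\sim Q\in\mathcal P_2$, the Fréchet variance is
$$\sigma(Q)^2=\min_y\mathbb E\,d_P(y,X)^2,$$
and the minimizers are the Fréchet means. The empirical distribution of an i.i.d. sample $X_1,\dots,X_n$ is denoted by $Q_n$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

### 2.2. Approximate symmetries and examples

For a subgroup $H\le G$, let $P_H=|H|^{-1}\sum_{h\in H}h$. This is the orthogonal projection onto the vectors fixed by $H$.

**Definition 2.1.** The *symmetry constant* $\kappa$ of the action is the least number $\kappa\ge1$ such that
$$\|x-P_{\langle S\rangle}x\|\le\kappa\max_{g\in S}\|gx-x\|\qquad\text{for all }x\in V\text{ and all nonempty }S\subset G.$$

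This is an inverse Kazhdan constant, made uniform over subgroups and generating sets. Every element of $\langle S\rangle$ is a word of length less than $|G|$ in $S$, so $\kappa\le|G|$.

**Example 2.2.** Let $\mathbb Z_N$ act on $\mathbb C$ by rotations. The generator moves a unit vector by $2\sin(\pi/N)$, but fixes only the origin. Hence $\kappa$ has order $N$. The quotient is a thin cone of total angle $2\pi/N$.

**Example 2.3.** Let all permutations of the coordinates act on $\mathbb R^D$. Each adjacent transposition moves $x=(1,\dots,D)$ by $\sqrt2$, while $x$ is at distance $\sqrt{(D^3-D)/12}$ from the constant vectors; see [2]. Hence $\kappa\ge cD^{3/2}$.

For networks, an argument valid for all permutation groups on $D$ coordinates therefore cannot give a bound better than order $d^3$. Theorem 4.1 shows that in fact $\kappa\le11d^2$.

## 3. Symmetrized averages and their asymptotic behavior

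### 3.1. Averages and their relative error

An *average* on $\mathcal U_d$ is any map $\theta:\mathcal P_2\to\mathcal U_d$ with $\theta(\delta_x)=x$ for all $x$. We impose no continuity or optimality. The definition includes every selection of a Fréchet mean or median, for any metric for which these exist.

The *relative error* of an estimator $\hat\theta=\hat\theta(X_1,\dots,X_n)$ of $\theta$ is the least $\varepsilon$ such that
$$\mathbb E\,d_P(\hat\theta,\theta(Q))^2\le\varepsilon^2\sigma(Q)^2\tag{3.1}$$
for all $Q\in\mathcal P_2$. Let $R(n,d)$ be the infimum of the relative error over all averages and all estimators. For labeled networks, the sample mean has relative error $n^{-1/2}$ for every $d$. Our main theorem gives the cost of losing the labels.

**Theorem 3.1.** *For all $n\ge1$ and $d\ge2$,*
$$c\min\Big\{1,\frac{d^2}{\sqrt n}\Big\}\le R(n,d)\le C\min\Big\{1,\frac{d^2}{\sqrt n}\Big\}.$$
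*The bound $Cd^2/\sqrt n$ is attained for all $n$ by a single average $\beta$ and its plug-in estimator $\beta(Q_n)$.*

In this section we construct $\beta$ on a general quotient $V/G$, with bounds in terms of $\kappa$. The proof of Theorem 3.1 is completed in Section 4.

### 3.2. The symmetrized mean

For $x\in V$ and $t\ge0$, let
$$H_t(x)=\big\langle g\in G:\|gx-x\|\le t\big\rangle,\qquad P^x_t=P_{H_t(x)}.$$
Let $w$ be the probability density proportional to $(u-12)^3(24-u)^3$ on $[12,24]$. It is twice continuously differentiable on $\mathbb R$. For $s>0$, put $w_s(t)=w(t/s)/s$ and
$$T_sx=\int w_s(t)\,P_t^xx\,dt.$$
Set $T_0x=x$. The map $T_s$ is nonlinear, and $T_sx$ is a convex combination of the vectors $gx$. Dots denote derivatives in $s>0$.

**Lemma 3.1.** *For all $x,y\in V$, $g\in G$ and $s,s'\ge0$, the following hold.*

*(i) $T_s(gx)=gT_sx$. If $\|gx-x\|\le12s$, then $T_s(gx)=T_sx$. Both statements also hold for $\dot T_s$ when $s>0$.*

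*(ii) $\|\dot T_sx\|\le C\kappa$ and $\|\ddot T_sx\|\le C\kappa/s$ for $s>0$.*

*(iii) $\|T_sx-T_{s'}y\|\le C\kappa\,(\|x-y\|+|s-s'|)$.*

*Proof.* (i) Equivariance follows from $H_t(gx)=gH_t(x)g^{-1}$. If $\|gx-x\|\le12s$, then $g$ fixes $P_t^xx$ for every $t\ge12s$. Both $w_s$ and $\partial_sw_s$ are supported in this range.

(ii) We have
$$T_sx-x=\int w_s(t)(P^x_tx-x)\,dt,\qquad\|P_t^xx-x\|\le\kappa t.$$
Differentiate under the integral, using $|\partial_s^jw_s|\le Cs^{-1-j}$ on $[12s,24s]$ for $j=1,2$. The same formula gives $\|T_sx-x\|\le24\kappa s$.

(iii) By (ii) and the last bound, we may take $s'=s$. Put $\delta=\|x-y\|$. If $\delta\ge s$, then $\|T_sx-T_sy\|\le\delta+48\kappa s\le C\kappa\delta$.

Suppose that $\delta<s$, and consider the symmetric operators $M^x=\int w_s(t)P^x_t\,dt$ and $M^y$. The triangle inequality gives $H_t(x)\subset H_{t+2\delta}(y)$. Thus $P^x_t\succeq P^y_{t+2\delta}$ in the positive semidefinite order, and
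$$M^x-M^y\succeq\int\big(w_s(t-2\delta)-w_s(t)\big)P^y_t\,dt\succeq-\frac{C\delta}{s}I.$$
Exchanging $x$ and $y$, we obtain $\|M^x-M^y\|_{\rm op}\le C\delta/s$.

The vector $z=P^x_{26s}x$ is fixed by $H_t(x)$ and $H_t(y)$ for all $t\le24s$. Hence $M^xz=M^yz=z$, and
$$T_sx-T_sy=M^y(x-y)+(M^x-M^y)(x-z).$$
Since $\|M^y\|_{\rm op}\le1$ and $\|x-z\|\le26\kappa s$, the right side has norm at most $C\kappa\delta$. ∎

For $X\sim Q\in\mathcal P_1$, write $F(x)=F_Q(x)=\mathbb E\,d_P(x,X)$. The triangle inequality gives
$$|F_Q(x)-F_{Q'}(y)|\le d_P(x,y)+W_1(Q,Q'),\qquad|d_P(x,y)-F(x)|\le F(y).\tag{3.2}$$
The function $F$ is continuous and coercive, so it has a minimizer $o\in V$. Let $Y$ be a representative of $X$ nearest to $o$, with ties broken measurably. By (3.2),
$$\|Y-o\|\le F(Y)+F(o)\le2F(Y).\tag{3.3}$$

**Definition 3.2.** The *symmetrized mean* of $Q$ is
$$\beta(Q)=\big[\,\mathbb E\,T_{F(Y)}Y\,\big].$$

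Clearly $\beta(\delta_x)=x$. Only convex combinations of relabeled data are used, so $\beta(Q)\in\mathcal U_d$ when $Q$ is supported in $\mathcal U_d$. Neither $o$ nor the alignment need be unique, but the next lemma shows that these choices do not matter.

**Lemma 3.2.** *Let $Z$ be any random representative of $X$, and let $z\in V$. There is a nonrandom $g\in G$ such that*
$$T_{F(Z)}Z=g\,T_{F(Y)}Y\qquad\text{whenever }\|Z-z\|\le4F(Z),$$
*and likewise for $\dot T$ where $F>0$. Moreover,*
$$d_P\big(\mathbb E\,T_{F(Z)}Z,\beta(Q)\big)\le C\kappa\,\mathbb E\big[\|Z-z\|\,\mathbf 1\{\|Z-z\|>4F(Z)\}\big].\tag{3.4}$$
*In particular, $\beta(Q)$ does not depend on the choice of $o$ and $Y$.*

*Proof.* Choose $g$ with $\|go-z\|=d_P(o,z)$. By (3.3), $d_P(o,z)\le2F(Z)+\|Z-z\|$. Therefore
$$\|Z-gY\|\le\|Z-z\|+\|z-go\|+\|o-Y\|\le2\|Z-z\|+4F(Z).$$
If $\|Z-z\|\le4F(Z)$, this is at most $12F(Z)$. Since $Z$ and $gY$ lie in the same orbit, Lemma 3.1(i) gives the first assertion. Otherwise it is at most $3\|Z-z\|$, and Lemma 3.1(iii) gives (3.4). If $(z,Z)$ is another choice of $(o,Y)$, the right side of (3.4) vanishes by (3.3). ∎

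### 3.3. Stability and a strong law of large numbers

**Theorem 3.3.** *For all $Q,Q'\in\mathcal P_1$,*
$$d_P(\beta(Q),\beta(Q'))\le C\kappa\,W_1(Q,Q').$$
*In particular, $\beta(Q_n)\to\beta(Q)$ almost surely.*

*Proof.* Put $\delta=W_1(Q,Q')$ and $F'=F_{Q'}$, and let $(X,X')$ be an optimal coupling. Take $o$ and $Y$ for $Q$ as above. Let $Z$ be a representative of $X'$ nearest to $Y$, and put $\Delta=\|Y-Z\|$. Then $\mathbb E\Delta=\delta$ and $|F(Y)-F'(Z)|\le\Delta+\delta$. By Lemma 3.1(iii),
$$\|\mathbb E\,T_{F(Y)}Y-\mathbb E\,T_{F'(Z)}Z\|\le C\kappa\delta.$$
Also,
$$\|Z-o\|\le\Delta+2F(Y)\le2F'(Z)+3\Delta+2\delta.$$
On the event $\|Z-o\|>4F'(Z)$, this forces $\|Z-o\|\le6\Delta+4\delta$. Applying (3.4) to $Q'$ with $z=o$ gives $d_P(\mathbb E\,T_{F'(Z)}Z,\beta(Q'))\le C\kappa\delta$. This proves the inequality. The strong law follows because $W_1(Q_n,Q)\to0$ almost surely. ∎

### 3.4. A central limit theorem

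Let $Q\in\mathcal P_2$ and $\sigma=\sigma(Q)$. A point mass is estimated without error, so assume that $\sigma>0$. Then $r=\min F$ satisfies $0<r\le\sigma$. Define
$$b=\mathbb E\,T_{F(Y)}Y,\qquad k(x,y)=\big(d_P(x,y)-F(x)\big)\,\dot T_{F(x)}x,$$
and
$$\psi(y)=T_{F(y)}y-b+\mathbb E\,k(Y,y),\qquad\Xi=\mathbb E\,\psi(Y)\psi(Y)^{\mathsf T}.\tag{3.5}$$
Let $(\hat b_n,\hat\Xi_n)$ be the pair $(b,\Xi)$ computed from $Q_n$, with $\hat\Xi_n=0$ if $Q_n$ is a point mass. By Lemma 3.2, the data determine this pair up to a simultaneous action of $G$. Let $Y_i$ be the representative of $X_i$ chosen by the same rule as $Y$.

**Theorem 3.4.** *There are representatives $b_n$ of $\beta(Q_n)$ such that, for every $n$,*
$$\mathbb E\|b_n-b\|^2\le\frac{C\kappa^2\sigma^2}{n},\qquad
\mathbb E\Big\|b_n-b-\frac1n\sum_{i=1}^n\psi(Y_i)\Big\|\le\frac{C\kappa\sigma^2}{rn}.\tag{3.6}$$
*Consequently,*
$$\sqrt n\,(b_n-b)\xrightarrow{L}N(0,\Xi).$$
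*Moreover, there are random $g_n\in G$ such that $g_n\hat b_n=b_n$ with probability tending to one, and $g_n\hat\Xi_ng_n^{-1}\to\Xi$ in probability.*

The matrix $\Xi$ may be singular. If $b$ is distinct, then with probability tending to one $b_n$ is the unique representative nearest to $b$. The statement then has the same form as the central limit theorem of [11].

*Proof.* If $\mu$ is a Fréchet mean, then $F(x)\le d_P(x,\mu)+\sigma$, so $\mathbb EF(Y)^2\le4\sigma^2$. By (3.2), (3.3) and Lemma 3.1,
$$\|T_{F(Y)}Y-o\|\le C\kappa F(Y),\qquad\|k(x,y)\|\le C\kappa F(y).\tag{3.7}$$
Since $\mathbb E\,k(x,Y)=0$ for each $x$, the vector $\psi(Y)$ is centered. By (3.7) it is square integrable.

Write $F_n=F_{Q_n}$ and
$$\Delta_i=F_n(Y_i)-F(Y_i)=\frac1n\sum_j\big(d_P(Y_i,Y_j)-F(Y_i)\big).$$
Given $Y_i$, the term $j=i$ is constant, and the other terms are independent and centered. The $j$th term is bounded in absolute value by $F(Y_j)$. Hence
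$$\mathbb E\Delta_i^2\le4\sigma^2/n.\tag{3.8}$$

Put $\tilde b_n=n^{-1}\sum_iT_{F_n(Y_i)}Y_i$, and let $b_n$ be a representative of $\beta(Q_n)$ nearest to $\tilde b_n$. If $\|Y_i-o\|>4F_n(Y_i)$, then (3.3) gives $|\Delta_i|>F(Y_i)/2$. In that case
$$\|Y_i-o\|\le2F(Y_i)\le\min\{4|\Delta_i|,\,8\Delta_i^2/r\}.$$
Applying (3.4) to $Q_n$, with $Z$ uniform on $Y_1,\dots,Y_n$ and $z=o$, we obtain
$$\|b_n-\tilde b_n\|\le\frac{C\kappa}{n}\sum_i\min\{|\Delta_i|,\,\Delta_i^2/r\}.\tag{3.9}$$

By Lemma 3.1(iii), $\tilde b_n$ is within $C\kappa n^{-1}\sum_i|\Delta_i|$ of $n^{-1}\sum_iT_{F(Y_i)}Y_i$. The latter is an i.i.d. average with mean $b$. The first inequality in (3.6) now follows from (3.7)–(3.9).

For $s>0$ and $s+\Delta\ge0$, we have
$$\|T_{s+\Delta}y-T_sy-\Delta\dot T_sy\|\le C\kappa\Delta^2/s.$$
This follows from the bound on $\ddot T$ if $|\Delta|\le s/2$, and from the bound on $\dot T$ otherwise. Together with (3.8) and (3.9), it gives
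$$b_n=\frac1n\sum_iT_{F(Y_i)}Y_i+\frac1{n^2}\sum_{i,j}k(Y_i,Y_j)+\rho_n,\qquad\mathbb E\|\rho_n\|\le\frac{C\kappa\sigma^2}{rn}.$$

We apply the Hoeffding decomposition to the double sum. The kernel $k_0(x,y)=k(x,y)-\mathbb E\,k(Y,y)$ is centered in each variable. Its off-diagonal terms belonging to different sets $\{i,j\}$ are therefore orthogonal in $L^2$. By (3.7), the off-diagonal and diagonal parts of $\sum_{i,j}k_0(Y_i,Y_j)$ each have $L^2$ norm at most $Cn\kappa\sigma$. Since $r\le\sigma$, this proves the second inequality in (3.6). The limit law follows from the classical central limit theorem.

It remains to treat the covariance. We have $\eta=\sup|F_n-F|\le W_1(Q_n,Q)\to0$ almost surely. When $\eta\le r/2$, every $i$ satisfies $\|Y_i-o\|\le4F_n(Y_i)$. Lemma 3.2 then supplies $g_n$ with
$$g_n\hat b_n=\tilde b_n=b_n,\qquad g_n\hat\Xi_ng_n^{-1}=\frac1n\sum_i\psi_n(Y_i)\psi_n(Y_i)^{\mathsf T}.$$
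Here $\psi_n$ is given by (3.5), with $F_n$ in place of $F$ and averages over $Y_1,\dots,Y_n$ in place of expectations.

By Lemma 3.1, replacing $F_n$ by $F$ changes $\psi_n(Y_i)$ by at most $C\kappa\eta F(Y_i)/r$. By (3.7), subsequently replacing the averages by expectations changes it by at most $C\kappa\sigma/\sqrt n$ in $L^2$. Thus $n^{-1}\sum_i\|\psi_n(Y_i)-\psi(Y_i)\|^2\to0$ in probability. The Cauchy–Schwarz inequality and the law of large numbers finish the proof. ∎

Confidence regions and tests now require no assumption on the support.

**Corollary 3.5.** *(a) Suppose that $\Xi\ne0$, and let $\hat q_n$ be the $(1-\alpha)$-quantile of the norm of an $N(0,\hat\Xi_n)$ vector. The ball of radius $\hat q_n/\sqrt n$ about $\beta(Q_n)$ contains $\beta(Q)$ with probability tending to $1-\alpha$.*

*(b) Consider independent samples of sizes $n_1,\dots,n_J$, with positive limiting proportions, from $J$ distributions on $\mathcal U_d$ with finite variance. Suppose that their symmetrized means are equal and have trivial stabilizer, and that their matrices $\Xi$ are invertible. Relabel each pair of estimates $(\hat b^{(j)},\hat\Xi^{(j)})$ so that $\hat b^{(j)}$ is nearest to $\hat b^{(1)}$. Then*
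$$\min_{v\in\mathbb R^D}\sum_{j=1}^Jn_j(\hat b^{(j)}-v)^{\mathsf T}(\hat\Xi^{(j)})^{-1}(\hat b^{(j)}-v)\xrightarrow{L}\chi^2_{(J-1)D}.$$

*Proof.* (a) Since the orbit of $b$ is finite, $d_P(y,b)=\|y-b\|$ for all $y$ near $b$. The quantile $\hat q_n$ is unchanged by conjugation of $\hat\Xi_n$, so it converges in probability to the quantile of the continuous limit law.

(b) Apply Theorem 3.4 with the same representative $b$ for all populations. Since $b$ is distinct, with probability tending to one the prescribed relabelings agree with those of the theorem, up to one common element of $\Sigma_d$. The statistic is invariant under that element. Its limit is the generalized least squares residual for $J$ independent Gaussian vectors with a common mean. ∎

### 3.5. Relation to the Fréchet mean

**Proposition 3.6.** *Suppose that $Q$ is supported within distance $\rho$ of $[z]$, and that $\|gz-z\|>50\rho$ for all $g\ne\mathrm{id}$. Then $\beta(Q)$ is the unique Fréchet mean of $Q$.*

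*Proof.* Let $Z$ be the representative of $X$ within $\rho$ of $z$. For $\|y-z\|\le2\rho$ we have $d_P(y,Z)=\|y-Z\|$. Every Fréchet mean lies within $2\rho$ of $[z]$, so the only one is $[\mathbb EZ]$.

By Jensen's inequality, $\|Z-\mathbb EZ\|\le F(Z)\le2\rho$. Hence $\beta(Q)=[\mathbb E\,T_{F(Z)}Z]$ by Lemma 3.2. Finally, $\|gZ-Z\|>48\rho\ge24F(Z)$ for $g\neq\mathrm{id}$, so $T_{F(Z)}Z=Z$. ∎

For more dispersed data, one can first average in blocks. Fix a measurable choice $\mu_m$ of the sample Fréchet mean of $m$ networks. Let $Q^{(m)}$ be its law, and define the average $\beta_m(Q)=\beta(Q^{(m)})$.

**Corollary 3.7.** *Let $Q$ be a distribution on $\mathcal U_d$ with finite variance. Split $n$ observations into blocks of size $m$, where $m$ divides $n$, and take the symmetrized mean of the block Fréchet means. This estimates $\beta_m(Q)$ with relative error at most $C\kappa\sqrt{m/n}$, and it has a Gaussian limit for each fixed $m$. If $Q$ has a unique Fréchet mean $\mu$, then $\beta_m(Q)\to\mu$ as $m\to\infty$.*

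*Proof.* For any Fréchet mean $\mu$, the triangle inequality and the minimality of $\mu_m$ give
$$d_P(\mu_m,\mu)^2\le\frac4m\sum_{i=1}^md_P(X_i,\mu)^2.$$
Thus $\sigma(Q^{(m)})\le2\sigma(Q)$, and Theorem 3.4 applies to $Q^{(m)}$. If $\mu$ is unique, then $\mu_m\to\mu$ almost surely, by the strong law for Fréchet means [15], [11, Section 3.2]. The second moment bound then gives $W_1(Q^{(m)},\delta_\mu)\to0$. Now apply Theorem 3.3. ∎

## 4. Geometric requirements for stable averaging

We now specialize to networks. In Section 4.1 we show that $\kappa\le11d^2$. In Section 4.2 we find the thin cone of Example 2.2 inside $\mathcal U_d$, with $N$ of order $d^2$, and show that it obstructs every average.

### 4.1. The main result on approximate automorphisms

We regard a network as a function on ordered pairs of vertices, on which a permutation acts by $g(a,b)=(ga,gb)$.

**Theorem 4.1.** *Let $x$ be a function on $\{1,\dots,d\}^2$ with values in a Euclidean space. Let $S\subset\Sigma_d$ satisfy*
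$$\sum_e\|x(ge)-x(e)\|^2\le\varepsilon^2\qquad\text{for every }g\in S.$$
*If the pairs $e$ and $e'$ lie in the same orbit of $H=\langle S\rangle$, then*
$$\|x(e)-x(e')\|\le11\,d\,\varepsilon.$$
*Consequently, the action of $\Sigma_d$ on networks has $\kappa\le11d^2$.*

A path from $e$ to $e'$ may need on the order of $d^2$ steps. By the Cauchy–Schwarz inequality, this is harmless if the steps use only a few elements of $S$. The proof shows that when many elements are needed, most of them move little. One can then move the two coordinates of a pair almost independently, and the path becomes shorter.

*Proof.* Assume that $e\neq e'$. Let $A$ and $B$ be the $H$-orbits of the two coordinates of $e$. They are equal or disjoint, and they are not both singletons. A *step* applies an element of $S$, or its inverse, to both coordinates of a pair. Each step is labeled by the element used.

*Step 1: a greedy forest.* We choose $g_1,g_2,\ldots\in S$ successively. The *blocks at stage $k$* are the orbits of $\langle g_1,\dots,g_{k-1}\rangle$ on $A\cup B$. Let $m_k$ be their number, so that $m_1\le d$. Stop when the blocks are $A$ and $B$. Until then, choose $g_k\in S$ to maximize
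$$r_k=m_k-m_{k+1}\ge1.$$
Also choose $r_k$ *links* $\{v,g_kv\}$, said to have color $k$, that carry out the resulting mergers of blocks. At the end, the links form a spanning tree on $A$ and a spanning tree on $B$.

Each $g\in S$ fails to preserve at most $2r_k$ of the blocks at stage $k$. Indeed, each block that $g$ fails to preserve is merged with another when $g$ is adjoined. If there are $j$ such blocks, the number of blocks drops by at least $j/2$. The greedy choice gives $j/2\le r_k$.

*Step 2: a small set of hubs.* Call a walk on pairs *short* if, for each $j$, it has at most $2r_j$ steps labeled $g_j^{\pm1}$, and it has no other steps. A *hub set* is a subset of $A\times B$ that can be reached from every pair in $A\times B$ by a short walk. Let $h$ be the least size of a hub set.

We can move the first coordinate along the tree on $A$ to any fixed vertex $a$. Thus $\{a\}\times B$ is a hub set, and $h\le d$. We claim that also
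$$h\le\frac{6d\,r_k}{m_k}\qquad\text{for every color }k.\tag{4.1}$$

Let $A$ and $B$ contain $m_A$ and $m_B$ blocks at stage $k$. After exchanging the coordinates if necessary, $m_A\ge m_B$, and so $m_A\ge m_k/2$.

For a block $Z\subset A$, call a link of color $j$ in the tree on $B$ *bad for $Z$* if $g_jZ\ne Z$. Let $\nu(Z)$ be the number of such links. Links of color less than $k$ are never bad. The tree on $B$ has $m_B-1$ other links, and by Step 1 each is bad for at most $2r_k$ blocks.

For a uniformly chosen block $Z\subset A$, it follows that $\mathbb E\,\nu(Z)\le2r_k$. Also $\mathbb E|Z|\le d/m_A$. By the Cauchy–Schwarz inequality, applied to $\mathbb E\sqrt{|Z|(1+\nu(Z))}$, some block satisfies
$$|Z|\,(1+\nu(Z))\le\frac d{m_A}(1+2r_k)\le\frac{6d\,r_k}{m_k}.$$

Delete the links bad for this $Z$ from the tree on $B$. Let $B_0$ contain one vertex from each of the $1+\nu(Z)$ remaining components. Starting from any pair, first move its first coordinate into $Z$ along the tree on $A$. Then move the current second coordinate to $B_0$ within its component. The second part uses only permutations that preserve $Z$, so the walk ends in $Z\times B_0$. Each part uses at most $r_j$ links of color $j$, so the walk is short. This proves (4.1).

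Summing over the colors, we obtain
$$\sum_k\sqrt{h\,r_k}\le\sqrt{6d}\sum_k\frac{m_k-m_{k+1}}{\sqrt{m_k}}\le2\sqrt{6d}\sum_k\big(\sqrt{m_k}-\sqrt{m_{k+1}}\big)\le2\sqrt6\,d.\tag{4.2}$$

*Step 3: a path from $e$ to $e'$.* Fix a hub set of size $h$. Assign to each pair in the orbit $He$ a hub that it reaches by a short walk. Join two hubs if they are assigned to pairs that are one step apart. Since $He$ is connected by steps, the resulting graph on the assigned hubs is connected.

Take a simple path in this graph from the hub of $e$ to the hub of $e'$. It yields a walk from $e$ to $e'$ consisting of at most $2h$ short walks or their reversals, and at most $h$ additional steps. Erase the loops of this walk. The resulting simple path has at most $h$ of the additional steps and, apart from these, at most $4hr_k$ steps labeled $g_k^{\pm1}$ for each $k$.

Each step labeled $g_k^{\pm1}$ joins some pair $f$ to $g_kf$, and different steps of a simple path give different $f$. By the Cauchy–Schwarz inequality, the increments of $x$ along at most $4hr_k$ such steps have total length at most $2\sqrt{hr_k}\,\varepsilon$. Each additional step contributes at most $\varepsilon$. By (4.2) and $h\le d$,
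$$\|x(e)-x(e')\|\le(4\sqrt6+1)\,d\,\varepsilon\le11\,d\,\varepsilon.$$

Finally, each of the $d^2$ entries of $P_Hx$ is the mean of $x$ over an orbit. Hence $\|x-P_Hx\|\le11d^2\varepsilon$. Passing from edge vectors to symmetric matrices multiplies both sides of the inequality in Definition 2.1 by $\sqrt2$, so $\kappa\le11d^2$. ∎

The theorem also gives $\kappa\le11d^2$ for directed networks, and for networks with vector attributes on edges and vertices, whatever the dimension of the attributes.

### 4.2. An obstruction for all averages

In the cone $\mathbb C/\mathbb Z_N$ of Example 2.2, the unit circle has length $2\pi/N$. It cannot be contracted without passing through the apex, at distance one. The next lemma reproduces this situation in $\mathcal U_d$. We give $\mathbb R/\mathbb Z$ its usual metric.

**Lemma 4.1.** *Let $d\ge27$, $p=\lfloor(d-3)/6\rfloor$ and $N=p(p+1)$, so that $N\ge\max\{20,d^2/60\}$. There are a $(2\pi/N)$-Lipschitz loop $\ell:\mathbb R/\mathbb Z\to\mathcal U_d$ and an $(N/2)$-Lipschitz map*
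$$\varphi:\mathcal B=\{y:d_P(y,\ell(0))\le1/2\}\to\mathbb R/\mathbb Z$$
*such that $\varphi(\ell(t))=t$ for all $t$.*

*Proof.* Take disjoint cycles of lengths $3p$ and $3(p+1)$, with edge weights $4,8,12$ repeated around each. Number the vertices lying between weights $12$ and $4$ in cyclic order, as $a_i$ ($i\in\mathbb Z_p$) and $b_j$ ($j\in\mathbb Z_{p+1}$). Give every edge $\{a_i,b_j\}$ weight $16$, and all remaining edges weight zero. Call this network $z$.

By the Chinese remainder theorem, the edges of weight $16$ can be listed as $e_k=\{a_k,b_k\}$, $k\in\mathbb Z_N$. An automorphism of $z$ rotates each cycle by a multiple of three steps. It therefore acts on these edges by a shift $e_k\mapsto e_{k+j}$, and every shift occurs.

Let $\omega=e^{2\pi i/N}$. For $\zeta\in\mathbb C$, let $\iota(\zeta)\in\mathbb R^D$ have entry $\sqrt{2/N}\,\mathrm{Re}(\zeta\omega^{-k})$ on $e_k$ and zero elsewhere. The map $\iota$ is a real linear isometry. Its adjoint is the $1$-Lipschitz map
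$$\iota^*(y)=\sqrt{2/N}\sum_ky(e_k)\,\omega^k,$$
and $\iota^*(z)=0$. The networks $z+\iota(e^{2\pi it/N})$ have nonnegative weights. Increasing $t$ by one amounts to a shift of the $e_k$. Hence
$$\ell(t)=\big[z+\iota(e^{2\pi it/N})\big]$$
is a $(2\pi/N)$-Lipschitz loop, and it lies in $\mathcal B$.

Every point of $\mathcal B$ has a representative $y$ within $1/2$ of $z+\iota(1)$. This representative satisfies $\|y-z\|\le3/2$ and $|\iota^*(y)|\ge1/2$. Set
$$\varphi([y])=\frac N{2\pi}\arg\iota^*(y)\pmod 1.$$
Any representative $gy$ with $\|gy-z\|<2$ gives the same value. Indeed, in that case $\|gz-z\|<4$, and so $gz=z$, because the weights of $z$ are multiples of $4$. Thus $\iota^*(gy)=\omega^j\iota^*(y)$ for some $j$.

Now let $[y],[y']\in\mathcal B$ be at distance $\delta$. If $\delta>1/4$, the Lipschitz bound is trivial. Otherwise take $y$ as above, and take $y'$ with $\|y-y'\|=\delta$. Then $\|y'-z\|<2$. The arguments of $\iota^*(y)$ and $\iota^*(y')$ differ by at most $\arcsin(2\delta)\le\pi\delta$, which gives the bound. ∎

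An average need not be continuous. However, Le Cam's two-point argument shows that an estimable average can make only small jumps, and this suffices for a winding number argument.

**Theorem 4.2.** *Let $d\ge27$, with $N$ and $\ell$ as in Lemma 4.1. Suppose that an average $\theta$ and an estimator based on $n$ observations satisfy (3.1), with $0<\varepsilon<1/(8\pi)$, for all distributions with at most three atoms. Then there is such a distribution $Q$, supported within $\pi/N$ of $\ell(0)$, with*
$$\frac12<d_P(\theta(Q),\ell(0))\le\frac{32\pi\varepsilon\sqrt n}{N}.\tag{4.3}$$

*Proof.* Call two finitely supported distributions *close* if
$$\sum_x\big(\sqrt{Q\{x\}}-\sqrt{Q'\{x\}}\big)^2\le\frac1{16n}.$$
Their $n$-fold products are then within $1/4$ in total variation. Suppose that $Q$ and $Q'$ are close, have at most three atoms each, and satisfy $\sigma(Q),\sigma(Q')\le s$ with $s>0$. By Markov's inequality, under each distribution the estimator lies within $2\varepsilon s$ of its target with probability at least $3/4$. These two events must intersect. Hence
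$$d_P(\theta(Q),\theta(Q'))\le4\varepsilon s.\tag{4.4}$$

Let $K=\lceil2\pi\sqrt n\,\rceil$, so that $7\le K\le8\sqrt n$. Put $\lambda_i=\sin^2(\pi i/(2K))$ for $0\le i\le K$. Consecutive Bernoulli laws with parameters $\lambda_i$ are close, since their square-root vectors are at distance at most $\pi/(2K)$. Hellinger distance does not increase under a Markov kernel. Consecutive mixtures $(1-\lambda_i)\nu+\lambda_i\nu'$ of any two fixed distributions are therefore close as well.

Put $x_j=\ell(j/K)$, and define
$$\nu_{jK+i}=(1-\lambda_i)\delta_{x_j}+\lambda_i\delta_{x_{j+1}}\qquad(0\le j<K,\ 0\le i\le K),$$
$$Q_{u,v}=(1-\lambda_v)\nu_u+\lambda_v\delta_{x_0}\qquad(0\le u\le K^2,\ 0\le v\le K).$$
Neighboring distributions in this rectangular grid are close. Each has at most three atoms, all within $\pi/N$ of $x_0$. On the three sides other than $v=0$, the distribution is $\delta_{x_0}$.

By (4.4), the values of $\theta$ at neighboring grid points are within $4\pi\varepsilon/N$ of each other. Every grid point is at most $K$ steps from the side $v=K$. The upper bound in (4.3) thus holds for every $Q_{u,v}$.

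Suppose that the lower bound fails for all of them, so that every $\theta(Q_{u,v})$ lies in $\mathcal B$. Along each directed grid edge, $\varphi\circ\theta$ changes by at most $2\pi\varepsilon<1/4$. Represent this increment by a real number in $(-1/4,1/4)$. The sum of the increments around a grid square is an integer of absolute value less than one, and so is zero. Summing over all squares shows that the increments along the side $v=0$ add up to zero.

On the other hand, consider the $K$ edges of this side that lead from $\delta_{x_j}$ to $\delta_{x_{j+1}}$. There we may take $s=2\pi/(NK)$ in (4.4). The sum of their increments therefore has absolute value at most $4\pi\varepsilon<1/2$. It is congruent to $\varphi(x_{j+1})-\varphi(x_j)=1/K$ modulo one, so it equals $1/K$. The increments along the whole side thus add up to one, a contradiction. ∎

*Proof of Theorem 3.1.* Theorems 3.4 and 4.1 show that $\beta(Q_n)$ has relative error at most $Cd^2/\sqrt n$. Also $R(n,d)\le1$, since $X_1$ estimates any selection of the Fréchet mean with relative error one.

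For $d\ge27$, Theorem 4.2 gives
$$R(n,d)\ge\min\Big\{\frac1{8\pi},\frac{N}{64\pi\sqrt n}\Big\},\qquad N\ge\frac{d^2}{60}.$$
For smaller $d$, take any two points $x\ne y$ of $\mathcal U_d$. The proof of (4.4) does not use the restrictions on $d$ and $\varepsilon$. Applying it to the mixtures $(1-\lambda_i)\delta_x+\lambda_i\delta_y$ gives $d_P(x,y)\le4K\varepsilon\,d_P(x,y)$. Hence $R(n,d)\ge1/(32\sqrt n)$, which suffices for $d<27$. ∎

By Theorems 3.3 and 4.1, $\beta$ is $Cd^2$-Lipschitz. In particular, $\beta(Q)$ lies within $Cd^2\sigma(Q)$ of every Fréchet mean. Both bounds have the best possible order.

**Corollary 4.3.** *Let $d\ge27$.*

*(a) Suppose that an average $\theta$ has an estimator with relative error below $1/(8\pi)$, for some $n$. Then there is a $Q$ with $\sigma(Q)>0$ such that $\theta(Q)$ is at distance at least $cd^2\sigma(Q)$ from every Fréchet mean of $Q$.*

*(b) Every average that is $L$-Lipschitz for $W_1$ has $L\ge cd^2$.*

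*(c) On the space $\mathcal U_\infty=\bigcup_d\mathcal U_d$ of networks of all sizes, with the Procrustean distance, every estimator of every average has relative error at least $1/(8\pi)$, for every $n$.*

*Proof.* (a) Take $Q$ from Theorem 4.2. It is not a point mass, because $\theta(Q)\notin\mathcal B$. We have $\sigma(Q)\le\pi/N$, and every Fréchet mean $\mu$ lies within $2\pi/N$ of $\ell(0)$. Thus $d_P(\theta(Q),\mu)/\sigma(Q)\ge N/(2\pi)-2\ge N/20$.

(b) If $Q$ has at most three atoms and $\mu$ is a Fréchet mean, then
$$W_1(Q_n,Q)\le\sum_x|Q_n\{x\}-Q\{x\}|\,d_P(x,\mu).$$
The right side has $L^2$ norm at most $\sigma(Q)\sqrt{3/n}$. The plug-in estimator therefore satisfies the hypothesis of Theorem 4.2 for large $n$, and the conclusion of (a) holds. Compare it with $d_P(\theta(Q),\mu)\le LW_1(Q,\delta_\mu)\le L\sigma(Q)$.

(c) Isolated vertices of $z$ play no role in the proof of Lemma 4.1. The lemma and Theorem 4.2 thus hold in $\mathcal U_\infty$ with arbitrarily large $N$. For fixed $n$, this contradicts (4.3). ∎

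## 5. Discussion

Unlabeled networks admit an average with the main inferential properties of the Euclidean mean. It is unique and stable, and finite variance alone gives a Gaussian limit with an estimable covariance. The worst-case cost of the missing labels is a factor of exact order $d^2$. Corollary 4.3(c) shows that no comparable uniform theory exists for networks of unbounded size, although it does not exclude limit theorems for individual distributions.

Several questions remain. The lower bound uses specially constructed weighted networks. Our upper bounds apply to binary networks, but we have not determined the optimal rate within that class, or within particular random graph models. Relatedly, $\beta$ can remove much of the structure of a diffuse population, and $\Xi$ can then be singular or zero. The averages $\beta_m$ are designed to reduce this loss, and a data-driven choice of $m$ would be useful.

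Finally, evaluating $\beta$ from its definition requires optimal graph matchings. The Appendix avoids them at the cost of an extra factor $d$. We do not know whether the optimal order $d^2$ can be attained in quasi-polynomial time.

## Appendix A. Computing a stable average

We show that stable averaging has the same complexity as graph isomorphism. We use Babai's theorem [1] that isomorphism of graphs on $d$ vertices can be decided in time $\exp((\log d)^{O(1)})$. Finding an isomorphism between edge-colored graphs reduces to this problem in polynomial time. The construction below combines Section 3 with the encoding of a vector by its gaps, as used by Kovalev [12].

**Theorem A.1.** *There is an average $\tilde\beta$ on $\mathcal U_d$ that satisfies Theorems 3.3 and 3.4 and Corollary 3.5, with $\kappa$ replaced by $d^3$, and with $F$ and $T$ as defined below. For rational data, $\tilde\beta(Q_n)$ and its covariance estimate can be computed exactly in polynomial time with an oracle for graph isomorphism. Conversely, graph isomorphism reduces in polynomial time to evaluating, on samples, any averages whose Lipschitz constants are polynomial in $d$.*

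*Proof.* For $x\in\mathcal O_D$ and a nonempty set $E$ of edges, put
$$u_E(x)=\Big(\min_{e\in E}x(e)-\max_{e\notin E}x(e)\Big)_+,\qquad\max\emptyset=0.$$
This is the length of the set of $t\ge0$ for which $\{e:x(e)>t\}=E$. Hence $x=\sum_Eu_E(x)\mathbf 1_E$. The sets with $u_E(x)>0$ are nested, so there is at most one of each size.

Define the invariant metric $\gamma(x,y)=\max_E|u_E(x)-u_E(y)|$. Then
$$\tfrac12\gamma(x,y)\le\|x-y\|\le2D^{3/2}\gamma(x,y).$$
Let $\bar w$ be the distribution function of $w$, and redefine
$$T_sx=\sum_Eu_E(x)\,\bar w\big(u_E(x)/s\big)\,\mathbf 1_E,\qquad T_0x=x.$$

This map is equivariant. Suppose that $\gamma(gx,x)\le12s$ and $u_E(x)>12s$. Then $u_E(gx)$ and $u_{gE}(gx)$ are both positive, so $gE=E$. Thus $g$ fixes $T_sx$ and $\dot T_sx$. The function $(u,s)\mapsto u\bar w(u/s)$ is $C$-Lipschitz, and its second derivative in $s$ is bounded by $C/s$. Consequently, Lemma 3.1 holds with $\kappa$ replaced by $D^{3/2}$, with distances between inputs measured by $\gamma$, and with outputs still measured in the Euclidean norm.

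Define $F$ using the quotient metric $\bar\gamma(x,y)=\min_g\gamma(x,gy)$. Choose the representative $Y$ nearest to $o$ for $\gamma$, and put $\tilde\beta(Q)=[\mathbb E\,T_{F(Y)}Y]$. In the proofs of Lemma 3.2 and Theorems 3.3 and 3.4, distances between inputs enter only through invariance, the triangle inequality and Lemma 3.1. Those proofs therefore apply with $\gamma$ and $\bar\gamma$. Since $\bar\gamma\le2d_P$, the resulting Wasserstein distances and standard deviations are at most twice the Procrustean ones. This proves the statistical assertions.

To compute $\bar\gamma(x,y)$, let $u_j$ and $u_j'$ be the coefficients of the sets $E_j$ and $E_j'$ of size $j$ in the expansions of $x$ and $y$. An absent set has coefficient zero. Then $\gamma(x,gy)\le\delta$ holds exactly when both of the following hold:

- $|u_j-u_j'|\le\delta$ for every $j$;
- $gE_j'=E_j$ whenever $\max\{u_j,u_j'\}>\delta$.

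The second condition is an isomorphism problem for edge-colored graphs. The optimal $\delta$ is one of the numbers $|u_j-u_j'|$ and $\max\{u_j,u_j'\}$. Thus $O(D)$ isomorphism computations give $\bar\gamma(x,y)$ and an optimal alignment.

Compute all pairwise distances in the sample, and choose a sample point $z$ with the least value of $F_n$. Align each observation to $z$, obtaining $Z_1,\dots,Z_n$. Then
$$\gamma(Z_i,z)\le F_n(Z_i)+F_n(z)\le2F_n(Z_i).$$
By Lemma 3.2, these representatives may be used in Definition 3.2 and in (3.5). Since $\bar w$ is piecewise polynomial with rational coefficients, the remaining arithmetic is exact and takes polynomial time.

Conversely, let $\theta$ be an $L$-Lipschitz average, and let $x$ and $y$ be binary networks. Take an integer $n>Ld$ of polynomial size. Evaluate $\theta$ at the empirical distributions $(1-j/n)\delta_{[x]}+(j/n)\delta_{[y]}$ for $0\le j\le n$. Consecutive outputs are at distance at most $Ld/n<1$, whereas nonisomorphic binary networks are at distance at least one. Hence all the outputs are binary if and only if $x$ and $y$ are isomorphic. ∎
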